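\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Skein modules of homology spheres and the Habiro ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and L\^e defined a map from the skein module of an integer homology sphere to the Habiro ring. They asked whether it is injective for hyperbolic manifolds, and whether its image is finitely generated. We show that for hyperbolic homology spheres the kernel can have arbitrarily large rank, and that it need not come from symmetries. For Seifert fibered homology spheres we use truncated theta series to prove that the map is injective over $\Q(A)$. We then show that its image is not finitely generated when there are at least four exceptional fibers.
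\end{abstract}

\maketitle

\section{Introduction}
Recall that the Kauffman bracket skein module of an oriented $3$-manifold $M$ is spanned by the isotopy classes of framed links in $M$, subject to
\begin{equation*}
L_{\times} = AL_0 + A^{-1}L_\infty, \qquad L \sqcup \bigcirc = -(A^2+A^{-2})L.
\end{equation*}
We write $S(M)$ for this module over $\Q(A)$. It is finite-dimensional when $M$ is closed \cite{GJS}. If $N \geq 3$ is odd and $A$ is a primitive $2N$th root of unity, then the Witten--Reshetikhin--Turaev (WRT) invariant $\tau_A(L)$ of a link $L \subset M$ satisfies the same relations \cite{BHMV1}. Thus each $s \in S(M)$ gives a function $A \mapsto \tau_A(s)$, defined at all but finitely many of these roots of unity.

This evaluation map was studied by Gilmer and Masbaum \cite{GM}. For a surface times a circle, they asked if it is injective on each piece of the grading by $H_1(M;\Z/2)$. Kitaeff \cite{Ki} showed that this property fails for some torus bundles. For an integer homology sphere $M$ the grading is trivial. Here Garoufalidis and L\^e \cite{GL}, extending work of Habiro \cite{Ha}, lifted the evaluation map to a linear map $\varphi_M$ from the skein module over $\Z[A^{\pm1}]$ to
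\begin{equation*}
\widehat{\Z[q]} \otimes_{\Z[q^{\pm 1}]} \Z[A^{\pm1}], \qquad \widehat{\Z[q]} = \varprojlim \Z[q]/\big((q;q)_n\big), \qquad q = A^4.
\end{equation*}
The element $\varphi_M(L)$ is determined by the WRT invariants of $(M,L)$, and takes the values $\tau_A(L)$. The image $V_M$ of $\varphi_M$ is their model for the ``descendants'' in the quantum modularity conjecture. They asked \cite[Question 1.2]{GL} whether $\varphi_M$ is injective when $M$ is hyperbolic, and whether $V_M$ is finitely generated over $\Z[A^{\pm1}]$.

The target of $\varphi_M$ is torsion-free, so torsion always lies in the kernel. The substance of the first question therefore concerns the induced map on $S(M)$, which we also call $\varphi_M$. This map is injective for $-1/2$ surgery on the figure-eight knot, by work of Wheeler and of Detcherry--Kalfagianni--Sikora \cite{DKS1}; see \cite[Section 1.2]{GL}.

In this paper we answer the first question in the negative.

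\begin{theorem} \label{theorem1}
Let $M_n$ be the homology sphere obtained by $1/n$ surgery on the knot $7_4$, which is hyperbolic for large $|n|$. The dimension of the kernel of $\varphi_{M_n}$ on $S(M_n)$ tends to infinity with $|n|$.
\end{theorem}

\begin{theorem} \label{theorem2}
There are infinitely many hyperbolic integer homology spheres $M$ containing framed knots $L_1,L_2$ such that
\begin{equation*}
L_1 \neq L_2 \ \text{ in } S(M), \qquad \varphi_M(L_1) = \varphi_M(L_2),
\end{equation*}
and every diffeomorphism of $M$ preserves each of $L_1$ and $L_2$ up to isotopy.
\end{theorem}

\noindent The kernel elements in Theorem \ref{theorem1} come from a symmetry of $M_n$. Theorem \ref{theorem2} shows that dividing $S(M)$ by the mapping class group does not restore injectivity.

The next two results treat Seifert fibered homology spheres. Here the WRT invariants detect every skein, and this lets us answer the second question.

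\begin{theorem} \label{theorem3}
Let $M$ be a Seifert fibered integer homology sphere and let $0 \neq s \in S(M)$. Then $\tau_A(s) \neq 0$ for every sufficiently large prime $N$ and every primitive $2N$th root of unity $A$. In particular, $\varphi_M$ is injective on $S(M)$.
\end{theorem}

\begin{theorem} \label{theorem4}
If $M$ is a Seifert fibered integer homology sphere with at least four exceptional fibers, then $V_M$ is not finitely generated over $\Z[A^{\pm1}]$.
\end{theorem}

\noindent Note that four is best possible. With three exceptional fibers the skein module over $\Z[A^{\pm1}]$ is itself finitely generated \cite{DKS2}. The same paper shows that it is not when there are more, but this could be due to torsion, which $V_M$ does not see. We do not decide whether $V_M$ is finitely generated for every \emph{hyperbolic} $M$.

The proof of Theorem \ref{theorem3} expresses $\tau_A(s)$ as a truncated theta series. Expressions of this kind occur in work of Lawrence--Zagier \cite{LZ} and Hikami \cite{Hi} on Brieskorn spheres, and Dousse--Lovejoy \cite{DL} use them to prove identities at roots of unity. For Brieskorn spheres with colored fibers, see \cite{CCKPS}. We use the truncated series to rule out identities, by comparing coefficients at prime order. No asymptotic expansions are needed; compare \cite[Question 1.4]{GL}.

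Section 2 contains the four lemmas on which the proofs rest. The hyperbolic examples are constructed in Section 3, and the Seifert fibered case occupies Section 4.

\section{Characters, curves and theta series}
We first need a way to show that a skein is nonzero without using WRT invariants. Let $\cX(M)$ be the $\mathrm{SL}_2(\C)$-character variety. At $A=-1$ the skein module over $\C$ is the coordinate ring of the character scheme, a knot $K$ giving the function $\chi \mapsto -\chi(K)$ \cite{Bu,PS}. So a $\Q[A^{\pm1}]$-linear combination $s$ of links has a value $s(\chi)$ at each character. Call $\chi$ \emph{rigid} if it is irreducible and is an isolated point of $\cX(M)$.

We claim no novelty for the next lemma. Characters were used to bound $\dim S(M)$ in \cite{DKS1}, under a tameness hypothesis, and localization along a Heegaard splitting appears in \cite{FFK}. See also \cite{GJS,Pre1,Pre2}.

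\begin{lemma} \label{rigidlemma}
Let $M$ be closed, let $\chi_1,\dots,\chi_d$ be rigid, and let $s_1,\dots,s_d$ be $\Q[A^{\pm1}]$-linear combinations of links. If the matrix $(s_i(\chi_j))$ is nonsingular, then the $s_i$ are linearly independent in $S(M)$.
\end{lemma}

\begin{proof}
A linear relation can be scaled to have polynomial coefficients, not all zero at $A=-1$. Hence it suffices to show that $s \neq 0$ in $S(M)$ whenever $s(\chi) \neq 0$ for some rigid $\chi$. Put $\hbar = A+1$ and $R_k = \C[\hbar]/(\hbar^k)$. If $s=0$ in $S(M)$, then a nonzero polynomial in $A$ kills $s$. For some $k \geq 1$ we then have $\hbar^{k-1}s=0$ in the skein module over $R_k$. We show that this is impossible.

Take a Heegaard splitting $M = H_1 \cup_\Sigma H_2$ of genus $g \geq 2$. Let $\cA, V_1, V_2$ be the skein modules of $\Sigma \times [0,1]$, $H_1$, $H_2$ over $R_k$. They are free over $R_k$, the empty link generates each $V_i$ over $\cA$, and the skein module of $M$ is $V_1 \otimes_\cA V_2$; see \cite{Pr,FG}. Since $[\cA,\cA] \subset \hbar\cA$, the elements of $\cA$ that do not vanish at $\chi$ act nilpotently by commutators, and so form a denominator set. Denote localization at this set by a prime. Localization is exact, so $\cA',V_1',V_2'$ are free over $R_k$. Modulo $\hbar$ they are the local rings at $\chi$ of $\cX(\Sigma),\cX(H_1),\cX(H_2)$. As $\chi$ is irreducible, these rings are regular of dimensions $2n,n,n$, where $n=3g-3$.

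Write $V_2' = \cA'/I$. Freeness gives $I \cap \hbar\cA' = \hbar I$. Thus $I/\hbar I$ is the local ideal of $\cX(H_2)$, which has $n$ generators. Their lifts $z_1,\dots,z_n \in I$ generate $I$ as a left ideal, and $[z_i,z_j] \in \hbar I$. Since $\chi$ is isolated in $\cX(H_1) \cap \cX(H_2)$, the $z_i$ form a regular sequence in $V_1'/\hbar V_1'$.

Suppose that $\sum v_iz_i \in \hbar V_1'$. Exactness of the Koszul complex gives $v_i = \sum_j v_{ij}z_j + \hbar v_i'$ with $v_{ij} = -v_{ji}$, and so
\begin{equation*}
\sum_i v_iz_i = \sum_{i<j} v_{ij}[z_j,z_i] + \hbar\sum_i v_i'z_i \in \hbar V_1'I.
\end{equation*}
Hence $V_1'I \cap \hbar V_1' = \hbar V_1'I$. By the local criterion for flatness, $Q = V_1'/V_1'I = V_1' \otimes_{\cA'} V_2'$ is free over $R_k$. The image of $s$ is a unit in the nonzero local ring $Q/\hbar Q$. Therefore $\hbar^{k-1}s \neq 0$ in $Q$.
\end{proof}

Next we produce rigid characters by surgery. Let $E$ be the exterior of a knot in an integer homology sphere, with meridian $\mu$ and longitude $\lambda$. Let $E(n)$ be the filling along $\mu+n\lambda$, so that $\cX(E(n)) \subset \cX(E)$.

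\begin{lemma} \label{surgerylemma}
Let $f$ be a regular function on $\cX(E)$.
\begin{enumerate}
\item[(i)] Let $C$ be a one-dimensional component of $\cX(E)$ containing an irreducible character. Suppose that $\chi(\lambda)$ is not constant on $C$ and that $f|_C \neq 0$. Then the number of rigid characters of $E(n)$ with $f \neq 0$ tends to infinity with $|n|$.
\item[(ii)] Suppose that $E(0)$ has a rigid character $\chi_0$ with $f(\chi_0) \neq 0$ and $\chi_0(\lambda) \neq \pm2$. Then $E(n)$ has a rigid character with $f \neq 0$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U \subset \cX(E)$ be the open set of irreducible characters with $f \neq 0$ and $\chi(\lambda) \neq \pm2$. Choosing an eigenvalue $l$ of $\lambda$ defines an unramified double cover $\widetilde U$. The corresponding eigenvalue $m$ of $\mu$ is a regular function on $\widetilde U$, and the preimage of $\cX(E(n))$ is given by $ml^n=1$.

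For (i), work on the smooth projective model of a component of $\widetilde U$ over $C$. The function $u=ml^n$ has degree at least $|n|\deg l - \deg m$, where $\deg l>0$. The form $du/u$ has only simple poles, and they lie in a finite set independent of $n$. Its number of zeros is therefore bounded, so $u=1$ has $\deg u - O(1)$ distinct solutions. Apart from a fixed finite set, they lie in $\widetilde U$ and on no other component, and thus give rigid characters.

For (ii), lift $\chi_0$ to $\widetilde U$. Every component through the lift has dimension at least one, by Thurston's bound \cite[Proposition 3.2.1]{CS}. The lift is isolated in $\{m=1\}$, so each such component is a curve on which $m$ is not constant. If $l$ is not constant on one of them, apply (i). Otherwise $l$ equals a constant $l_0$ on all of them. If $l_0$ is a root of unity, then $\chi_0$ is a rigid character of $E(n)$ whenever $l_0^n=1$. If it is not, then the numbers $l_0^{-n}$ are distinct. On one of our curves, with the other components removed, $m$ takes all but finitely many of these values.
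\end{proof}

We now turn to skeins in $F \times S^1$, where $F$ is an oriented surface. Set
\begin{equation*}
a=-A, \qquad \{z\} = z-z^{-1}.
\end{equation*}
For an oriented simple closed curve $c \subset F$, let $c^{(k)}$ be the graph of a map $c \to S^1$ of degree $k$, framed in the $S^1$ direction. A \emph{diagram} is a union of such graphs over disjoint curves. Attach to each curve the operators
\begin{equation*}
Xc^{(k)} = a\,c^{(k+1)}, \qquad X' = a^{-2}X,
\end{equation*}
and write $c$ for $c^{(0)}$. Reversing the orientation of $c$ replaces $(X,X')$ by $(1/X',1/X)$. If $h$ is a fiber just to the left of $c$, then resolving one crossing gives
\begin{equation} \label{fiber}
h \sqcup c^{(k)} = Ac^{(k+1)} + A^{-1}c^{(k-1)}.
\end{equation}
The following is a reformulation of an arrow move of D\k{a}bkowski and Mroczkowski \cite{DM}; see also \cite{DW}.

\begin{lemma} \label{mergelemma}
Let $Q \subset F$ be a connected planar surface with oriented boundary $c_1+\cdots+c_k-c$. For any Laurent polynomial $f$ we have
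\begin{equation} \label{merge}
f(X_1)\prod_{i=2}^k (X_1-X_i^{-1})\; c_1 \cdots c_k = (-1)^{k-1} f(X)\{X'\}^{k-1} c.
\end{equation}
This remains true in the presence of any link outside $Q \times S^1$.
\end{lemma}

\begin{proof}
By induction we may take $k=2$. Draw an arc of $c_1$ pointing south and an arc of $c_2$ to its east pointing north, with $Q$ between them. Replace these arcs by a crossing whose upper strand joins southwest to northeast. Its $A$-smoothing is $c_1c_2$ and its other smoothing is $c$. Now push the upper strand upward around $S^1$ until it lies just below the other one. This switches the crossing, and lowers the degree by one on each of the southwest and northeast legs. Hence
\begin{equation*}
Ac_1^{(i)}c_2^{(j)} + A^{-1}c^{(i+j)} = A^{-1}c_1^{(i-1)}c_2^{(j-1)} + Ac^{(i+j-2)}.
\end{equation*}
In terms of the operators, this gives
\begin{equation*}
g(X_1)(1-X_1^{-1}X_2^{-1})\,c_1c_2 = g(X)(a^2X^{-2}-a^{-2})\,c
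\end{equation*}
for every Laurent polynomial $g$. Take $g(z)=zf(z)$.
\end{proof}

Our last lemma concerns sums at roots of unity. Let $\F=\Q(t)$, fix $d \geq 1$, and put
\begin{equation*}
\cF_d = \F\Big[w^{\pm1}, \frac{w-1}{w^d-1}\Big].
\end{equation*}
For $f \in \cF_d$ and $\eta$ a root of unity of sufficiently large prime order $N$, define
\begin{equation*}
\langle f \rangle_\eta = \sum_{n \bmod N} \eta^{-n^2} f\big|_{t=\eta,\, w=\eta^{2n}}.
\end{equation*}
Thus $\gamma = \langle 1 \rangle_\eta$ is a nonzero Gauss sum.

\begin{lemma} \label{thetalemma}
Suppose that $f \in \cF_d$ satisfies $f(1/w)=f(w)$ and is not a Laurent polynomial in $w$. Then $\langle f \rangle_\eta \neq 0$ for every $\eta$ of sufficiently large prime order.
\end{lemma}

\begin{proof}
After clearing denominators in $t$ we have $f = \sum_{j \in J} t^jf_j(w)$, where $J \subset \Z$ is finite and each $f_j \in \Q(w) \cap \cF_d$ is symmetric. The Fourier coefficients
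\begin{equation*}
\phi_j(m) = \frac1N \sum_{w^N=1} f_j(w)w^m
\end{equation*}
are rational and even in $m$. Completing the square gives the truncated theta series
\begin{equation} \label{truncated}
\langle f \rangle_\eta = \gamma\sum_{j \in J}\sum_{m=0}^{N-1} \phi_j(m)\eta^{m^2+j} = \gamma\sum_{k \bmod N} \kappa(k)\eta^k,
\end{equation}
where $\kappa(k)$ is the sum of the $\phi_j(m)$ with $m^2+j \equiv k \pmod N$. As $N$ is prime, \eqref{truncated} vanishes only if $\kappa$ is constant.

We use a standard consequence of Weil's bound for character sums \cite[Chapters 11--12]{IK}. Fix $\nu$ nonconstant, squarefree, pairwise coprime integer polynomials. In any residue class modulo $d$, the number of $0 \leq m<N$ at which all of them are quadratic nonresidues modulo $N$ is
\begin{equation} \label{Weil}
\frac{N}{2^\nu d} + O(\sqrt N\log N).
\end{equation}
Applied to the polynomials $k-j$ for $j \in J$, this gives a $k$ with $\kappa(k)=0$.

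Now choose $i \in J$ such that $f_i$ has a pole in $\C^*$. There is an $m_0$, independent of $N$, such that for $m_0<m<N-m_0$ the residue theorem gives
\begin{equation*}
\phi_i(m) = -\sum_{\omega^d=1,\ \omega \neq 1} \operatorname*{Res}_{w=\omega} \frac{f_i(w)w^{m-1}}{w^N-1} = \sum_\omega Q_\omega(m)\omega^m.
\end{equation*}
If $f_i$ has a pole of order $e$ at $\omega$, then $Q_\omega$ is a polynomial of degree exactly $e-1$. Hence on some residue class modulo $d$ the right-hand side is a nonzero polynomial in $m$, of degree bounded independently of $N$. By \eqref{Weil}, this class contains an $m$ with $m_0<m<N-m_0$ such that $\phi_i(m) \neq 0$ and $m^2+i-j$ is a nonresidue for all $j \in J \setminus \{i\}$. Then $\kappa(m^2+i)=2\phi_i(m) \neq 0$, so $\kappa$ is not constant.
\end{proof}

\section{Proofs of Theorems \ref{theorem1} and \ref{theorem2}}
For odd $k$ and odd integers $n_i$, let $K(n_1,\dots,n_k)$ be the pretzel knot with $k$ vertical columns of $n_i$ half twists. Let $L_i$ be the zero-framed circle around the middle of the $i$th column. The two strands of a column are oppositely oriented, so $L_i$ has linking number zero with the knot.

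Up to mirror image, which does not affect our statements, $7_4$ is the hyperbolic two-bridge knot
\begin{equation*}
K = K(3,3,1) = K(3,3,1,1,-1).
\end{equation*}
Let $E$ be its exterior and $\lambda$ its longitude, and take $L_1,\dots,L_5$ from the second diagram. Both theorems will follow from the next proposition. That a symmetry of a two-bridge knot can act nontrivially on its characters was observed by Ohtsuki \cite{Oh}.

\begin{proposition} \label{curveprop}
There is a one-dimensional component $C$ of $\cX(E)$ on which $\chi(\lambda)$ is not constant, and which contains an irreducible character with $\chi(L_1) \neq \chi(L_2)$ and $\chi(L_i) \neq \pm2$ for all $i$.
\end{proposition}

\begin{proof}
A Fox coloring of a pretzel diagram is specified, up to a constant, by the differences $d_i$ of the two colors in each column. The conditions are that $\sum d_i=0$ and that $n_id_i$ be independent of $i$. They hold modulo $15$ for
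\begin{equation*}
(d_1,\dots,d_5) = (1,-4,3,3,-3).
\end{equation*}
Send a meridian of color $j$ to $\left(\begin{smallmatrix} 0 & \omega^j \\ -\omega^{-j} & 0\end{smallmatrix}\right)$, where $\omega=e^{2\pi i/15}$. This is an irreducible binary dihedral representation, with $\chi(L_i) = 2\cos(2\pi d_i/15)$. The stated inequalities follow. Also $\chi(\lambda)=2$, since $\lambda$ lies in the second commutator subgroup.

We now use two results of Riley on two-bridge knots \cite{Ri1,Ri2}. First, the characters of nonabelian representations form a plane curve. One coordinate is the meridian trace, and the equation is monic in the other. Second, a nonabelian representation with meridian trace $2$ has longitude trace $-2$. Let $C$ be a component of this curve through our dihedral character. By the first result $C$ has a point of meridian trace $2$, and by the second $\chi(\lambda)=-2$ there.
\end{proof}

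\begin{proof}[Proof of Theorem \ref{theorem1}]
Draw $K$ as $K(3,1,3)$. The half turn about the vertical axis of the middle column preserves $K$ and exchanges $L_1$ and $L_2$. It preserves every slope, so it induces an orientation-preserving diffeomorphism $\vartheta$ of $M_n=E(n)$. This acts as an involution on $\cX(M_n)$. For every framed link $L$, the skein $L-\vartheta L$ lies in the kernel of $\varphi_{M_n}$.

Fix $d$. Apply Lemma \ref{surgerylemma}(i) to $C$, with $f=\chi(L_1)-\chi(L_2)$. For large $|n|$ we obtain $2d$ rigid characters of $M_n$, none fixed by $\vartheta$. Among them choose $\chi_1,\dots,\chi_d$ in distinct orbits. Links span the regular functions on $\cX(M_n)$, so the $d$ functionals
\begin{equation*}
L \longmapsto (L-\vartheta L)(\chi_j) = L(\chi_j)-L(\vartheta^*\chi_j)
\end{equation*}
are linearly independent. We can therefore choose $d$ skeins of the form $L-\vartheta L$ whose values at the $\chi_j$ form a nonsingular matrix. They are independent in $S(M_n)$ by Lemma \ref{rigidlemma}. Hyperbolicity for large $|n|$ is Thurston's Dehn surgery theorem \cite{Th}.
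\end{proof}

For Theorem \ref{theorem2} we replace the symmetry by a mutation.

\begin{proof}[Proof of Theorem \ref{theorem2}]
On the character variety of the exterior of $K \cup L_3 \cup L_4 \cup L_5$, consider
\begin{equation*}
f = \big(\chi(L_1)-\chi(L_2)\big)\big(\chi(\lambda)^2-4\big)\prod_{i=3}^5\big(\chi(\lambda_i)^2-4\big),
\end{equation*}
where $\lambda_i$ is the longitude of $L_i$. By Proposition \ref{curveprop} and Lemma \ref{surgerylemma}(i), some $M_{n_0}$ has a rigid character with $f \neq 0$. Apply Lemma \ref{surgerylemma}(ii) in turn to $L_3$, $L_4$, $L_5$, and finally to the core of the surgery on $K$. Since all linking numbers vanish, the longitudes at these four steps are $\lambda_3,\lambda_4,\lambda_5,\lambda$.

Surgery on $L_i$ adds full twists to the $i$th column. We thus obtain a knot
\begin{equation*}
K' = K(3,3,n_3,n_4,n_5), \qquad 3<|n_3|<|n_4|<|n_5|,
\end{equation*}
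and infinitely many $n$ for which the $1/n$ surgery $M$ on $K'$ has a rigid character with $f \neq 0$. By Lemma \ref{rigidlemma}, $L_1 \neq L_2$ in $S(M)$.

Next take a ball containing the first two columns together with $L_1$ and $L_2$. A half turn of this ball about its vertical axis is a mutation carrying $K' \cup L_1$ to $K' \cup L_2$. When $K'$ is colored by a Jones--Wenzl idempotent, the skein space of the ball has a basis of $\mathsf H$-shaped graphs, each fixed by the half turn. So the two links have the same colored Jones polynomials; this is the argument of Morton and Traczyk \cite{MT}. The WRT invariants of $(M,L_i)$ are linear combinations of these polynomials, with coefficients independent of $i$. Hence $\varphi_M(L_1)=\varphi_M(L_2)$.

It remains to control the diffeomorphisms. The Montesinos knot $K'$ is hyperbolic \cite{Oe}. By Boileau and Zimmermann \cite{BZ}, its symmetry group is an extension with kernel $\Z/2$. The quotient consists of dihedral permutations of the five tangle fractions that preserve them modulo $1$, or that negate them in the orientation-reversing case. Our fractions are $1/3,1/3,1/n_3,1/n_4,1/n_5$, so the quotient is trivial. The only nontrivial symmetry is therefore the half turn about the horizontal circle through the centers of the columns, and it preserves each $L_i$.

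For large $|n|$ the manifold $M$ is hyperbolic and the surgery core is its unique shortest geodesic, with length tending to zero \cite{Th}. In particular we have infinitely many different manifolds. Any diffeomorphism of $M$ is isotopic to an isometry \cite{GMT}. This preserves the core, and so induces a symmetry of $K'$ by \cite{GoL}. It follows that it preserves each $L_i$ up to isotopy.
\end{proof}

\section{Proofs of Theorems \ref{theorem3} and \ref{theorem4}}
In this section we represent skeins in a Seifert fibered homology sphere by rational functions, to which Lemma \ref{thetalemma} applies. Theorem \ref{theorem3} is trivial for $S^3$, so write
\begin{equation*}
M = (F \times S^1) \cup W_1 \cup \dots \cup W_r, \qquad r \geq 3.
\end{equation*}
Here $F$ is planar with oriented boundary $c_1+\dots+c_r$. The solid torus $W_i$ has meridian $p_ic_i-\beta_ih$, where $h$ is the fiber. The $p_i \geq 2$ are pairwise coprime, and $\sum \beta_i/p_i = 1/P$ with $P = \pm p_1\cdots p_r$. Put $b_i = \beta_iP/p_i$, so that $\sum b_i=1$. We extend scalars to $\F=\Q(t)$ by setting $a=t^P$, and keep the notation $S(M)$.

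Let $\cT$ be the algebra generated by $x^{\pm1},y^{\pm1}$ with $xy=a^2yx$, and let $\iota$ be the automorphism inverting $x$ and $y$. Set $e_{k,l}=a^{-kl}x^ky^l$. By Frohman and Gelca \cite{FG}, the skein algebra of a torus $c \times S^1$ is $\cT^\iota$, the simple curve $kh+lc$ corresponding to $-(e_{k,l}+e_{k,l}^{-1})$. In a product the left factor lies to the left of $c$, in agreement with \eqref{fiber}. In this notation
\begin{equation} \label{dictionary}
f(X)c = -f(x)y-f(x^{-1})y^{-1}, \qquad f(X')c = -yf(x)-y^{-1}f(x^{-1}).
\end{equation}

Now define
\begin{equation*}
\cO=\F[w^{\pm1}], \qquad w_i=w^{P/p_i}, \qquad \cO_i=\F[w_i^{\pm1}].
\end{equation*}
Let $\iota$ act by $w \mapsto 1/w$, and denote its eigenspaces by superscripts $\pm$. Make $\cO_i$ a $\cT$-module by letting $x$ multiply by $w^P$ and letting $y$ act as
\begin{equation*}
y_if(w) = (w/t)^{b_i}f(t^{-2}w).
\end{equation*}
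Then $e_{-\beta_i,p_i}$ fixes $1$. If $kp_i+l\beta_i=1$, then $e_{k,l}^{\,j}1$ is a power of $t$ times $w_i^j$. The meridian and the longitude $kh+lc_i$ act on $(-1)^{j-1}(e_{k,l}^{\,j}-e_{k,l}^{-j})1$ just as they do on the $(j-1)$st Chebyshev polynomial of the core of $W_i$. Hence $S(W_i) \cong \cO_i^-$, and we normalize so that the empty link is $\{w_i\}$.

Put $\Lambda=\F[x^{\pm1}] \subset \cO$ and $\xi=\{x\}$. Since the $p_i$ are pairwise coprime, multiplication identifies $\cO$ with the tensor product of the free $\Lambda$-modules $\cO_i$. The operator
\begin{equation*}
Yf(w) = (w/t)f(t^{-2}w)
\end{equation*}
satisfies $Y(f_1\cdots f_r) = \prod y_if_i$ and $\iota Y\iota=Y^{-1}$. The elements $Y^k1 = t^{-k^2}w^k$ form a basis of $\cO$. We also set
\begin{equation*}
B_i = \Lambda\cO_i^- = \cO_i^- \oplus \xi\cO_i^-, \qquad R = \cO_1^-\cdots\cO_r^- \subset \cO,
\end{equation*}
where a product of subspaces means the span of the products. Note that $\xi\cO_i \subset B_i$.

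We have $B_i \cong \Lambda \otimes_{\Lambda^+} \cO_i^-$, and the tensor product of the $B_i$ over $\Lambda$ embeds in $\cO$. So $R$ is the tensor product of the $\cO_i^-$ over $\Lambda^+$. A fiber acts as $-(x+x^{-1})$ and can be moved from one $W_i$ to another. Placing $s_i \in \cO_i^-$ in $W_i$ for each $i$ therefore defines a linear map
\begin{equation*}
\Theta \colon R \longrightarrow S(M).
\end{equation*}
The first of our three propositions is close to the generation results of Aranda and Ferguson \cite{AF}.

\begin{proposition} \label{ontoprop}
The map $\Theta$ is surjective.
\end{proposition}

\begin{proof}
Push a link into $F \times S^1$ and resolve the crossings of its projection to $F$. An innermost contractible curve is a polynomial in the fiber. A fiber can be absorbed into an adjacent curve by \eqref{fiber}, or into some $W_i$, and so can a curve parallel to $c_i$. Hence $S(M)$ is spanned by diagrams of essential non-peripheral curves, together with skeins in the $W_i$.

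Let $\mathcal C$ be a set of disjoint, pairwise non-parallel curves of this type. Let $S_{\mathcal C}$ be the span of the elements above whose curves are parallel to members of $\mathcal C$. It suffices to prove that $S_{\mathcal C}=S_{\mathcal C \setminus \{c\}}$ for $c \in \mathcal C$. Let $S_m \subset S_{\mathcal C}$ be spanned by the elements with at most $m$ copies of $c$. We show that $S_m=S_{m-1}$ for $m \geq 1$.

Take such an element $D$ with $m$ copies of $c$. Orient them in parallel, and let $X_1,\dots,X_m$ be their operators from left to right. Let $I$ be the ideal of Laurent polynomials $g$ in these variables such that $fgD \in S_{m-1}$ for all $f$.

Merging two adjacent copies across the annulus between them gives a contractible curve. So \eqref{merge} shows that $X_{j+1}-a^{-2}X_j \in I$. Next apply \eqref{merge} to the component of $F \setminus \mathcal C$ on the right of $c$. This replaces the last copy of $c$ by curves parallel to the other boundary components, so $I$ contains a power of $\{a^{-2}X_m\}$. The component on the left similarly gives a power of $\{X_1\}$. A common zero of these elements would have $X_1=\pm1$ and $a^{-2m}X_1=\pm1$, which is impossible. Thus $1 \in I$.
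\end{proof}

\begin{proposition} \label{kernelprop}
If $G \in (1-Y^{-1})\cO$ and $\xi^{r-2}G \in R$, then $\Theta(\xi^{r-2}G)=0$.
\end{proposition}

\begin{proof}
Fix $j$ and skeins $s_i \in \cO_i^-$, and put $H=f(x)s_j\prod_{i \neq j}y_is_i$. Apply \eqref{merge} to the $r-1$ curves $c_i$ with $i \neq j$, so that $c$ is $c_j$ reversed. We compute both sides in $R$ using \eqref{dictionary}.

The left-hand side is a sum over signs $\epsilon_i=\pm1$, in which $X_i$ is replaced by $x^{\epsilon_i}$ and $s_i$ by $-y_i^{\epsilon_i}s_i$. The product in \eqref{merge} vanishes unless all the signs agree, so we get $(-1)^{r-1}\xi^{r-2}(1+\iota)H$. The right-hand side is $f(1/X_j')\{X_j\}^{r-2}c_j$, which gives
\begin{equation*}
-\xi^{r-2}\big(y_jf(x^{-1})s_j+(-1)^ry_j^{-1}f(x)s_j\big)\prod_{i \neq j}s_i = (-1)^{r-1}\xi^{r-2}(1+\iota)Y^{-1}H.
\end{equation*}
With $\Delta=(1+\iota)(1-Y^{-1})$, we conclude that
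\begin{equation} \label{relation}
\xi^{r-2}\Delta H \in \ker\Theta
\end{equation}
for all $H$ in $\cH=\sum_j B_j\prod_{i \neq j}y_iB_i$. Since $\Delta Y\iota=-\Delta$, the same holds for $H$ in
\begin{equation*}
\cH' = Y\iota\cH = \sum_j (y_jB_j)\prod_{i \neq j}B_i.
\end{equation*}

Let $\cG=\sum_j B_j\prod_{i \neq j}\cO_i$. All of $\cH,\cH',\cG,Y\cG$ are $\Lambda$-submodules of $\cO$. We have $\xi\cO_i \subset B_i$ and $\{a^{-2}x\}\cO_i \subset y_iB_i$. Thus $\cH$ and $\cG$ agree after inverting $\{a^{-2}x\}$, while $\cH'$ and $Y\cG$ agree after inverting $\xi$. These two elements of $\Lambda$ are coprime, so $\cG \cap Y\cG \subset \cH+\cH'$. Hence \eqref{relation} holds for all $H \in \cG \cap Y\cG$.

Now write $G=(1-Y^{-1})H$. Since $\iota$ acts on $R$ by $(-1)^r$, we have $\iota G=G$. So $\Delta H=2G$, and it suffices to prove that $H \in \cG \cap Y\cG$. We also have $G=\iota G=(1-Y^{-1})(-Y\iota H)$. As $1-Y^{-1}$ is injective, it follows that
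\begin{equation} \label{Hsym}
H=-Y\iota H, \qquad G=H+\iota H.
\end{equation}

We claim that $G \in \cG$. Choose a $\Lambda$-basis $(e)$ of each $\cO_i$ such that $B_i$ has a basis $(\delta_ee)$ with $\delta_e \mid \xi$. Let $u$ be the coefficient of a basis element $e_1\cdots e_r$ in $G$, and let $\delta=\gcd(\delta_{e_1},\dots,\delta_{e_r})$. Since $\xi^{r-2}G \in B_1\cdots B_r$, we have $\delta^r \mid \xi^{r-2}u$. But $\xi$ is squarefree, so $\delta \mid u$. As $\delta e_1\cdots e_r \in \cG$, the claim follows.

Finally, $\iota$ acts trivially on $\cO/\cG$, because a product $f_1\cdots f_r$ is congruent modulo $\cG$ to the product of the even parts of its factors. The second equation in \eqref{Hsym} now gives $H \in \cG$, and then the first gives $H \in Y\cG$.
\end{proof}

Each element of $\cO_i^-$ vanishes at $w=1$. So for $g \in R$ the function
\begin{equation*}
f_g = g/\xi^{r-2}
\end{equation*}
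lies in $\cF=\cF_{2|P|}$, is fixed by $\iota$, and vanishes at $w=1$. If $N \nmid 2P$ is prime, then every primitive $2N$th root of unity is $A=-\eta^P$ for a unique $\eta$ of order $N$. We evaluate scalars at $t=\eta$. The following is a version of the formula of Lawrence and Rozansky \cite{LR}.

\begin{proposition} \label{WRTprop}
There are constants $C_\eta \neq 0$ such that for each $g \in R$ and all sufficiently large primes $N$,
\begin{equation} \label{WRT}
\tau_A(\Theta(g)) = C_\eta\langle f_g\rangle_\eta.
\end{equation}
\end{proposition}

\begin{proof}
We use the TQFT of \cite{BHMV1,BHMV2}, ignoring nonzero factors that do not depend on the links. Let $\cU$ be the space of functions on $\Z/N$. It is a module for $\cT$ at $a=\eta^P$, with $(xv)(n)=a^{2n}v(n)$ and $(yv)(n)=v(n-1)$. Let $\cU^-$ be the odd functions.

The solid torus with meridian $c_i$ has skein module $\C[x^{\pm1}]^-$. The TQFT space of $c_i \times S^1$ is its quotient by the relation $x^N=1$, which is $\cU^-$. Filling every boundary torus in this way gives $S^2 \times S^1$. There a fiber colored by the $j$th Chebyshev polynomial, $0 \leq j \leq (N-3)/2$, has nonzero invariant only for $j=0$. By orthogonality of characters, $F \times S^1$ therefore defines the multilinear form
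\begin{equation} \label{Verlinde}
(v_1,\dots,v_r) \longmapsto \sum_{n \neq 0} \{a^{2n}\}^{2-r}\,v_1(n)\cdots v_r(n)
\end{equation}
on $\cU^-$.

The solid torus $W_i$ defines a nonzero $\cT^\iota$-linear map from $\cO_i^-$, specialized at $t=\eta$, to $\cU^-$. Such a map is determined by the image of the empty link, on which the meridian acts by $-(a^2+a^{-2})$. The eigenvalues of $e_{-\beta_i,p_i}$ on $\cU$ are the $N$th roots of unity, each occurring once, so this eigenspace of $\cU^-$ is a line. The map is thus unique up to a scalar. One such map is
\begin{equation*}
s \longmapsto \big(n \mapsto \eta^{-b_in^2}s(\eta^{2n})\big).
\end{equation*}
Insert it in \eqref{Verlinde}, and use $\sum b_i=1$ and $f_g(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
By Proposition \ref{ontoprop} we can write $s=\Theta(g)$. If $f_g$ is not a Laurent polynomial in $w$, then the result follows from \eqref{WRT} and Lemma \ref{thetalemma}.

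Otherwise $f_g=\sum_k u_kY^k1$ with $u_k \in \F$. If $u=\sum u_k$ were zero, then $f_g$ would lie in $(1-Y^{-1})\cO$, and Proposition \ref{kernelprop} would give $s=0$. So $u \neq 0$. Shifting $n$ shows that $\langle Yf\rangle_\eta=\langle f\rangle_\eta$. Hence $\tau_A(s)=C_\eta\gamma\,u(\eta)$, which is nonzero for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem4}]
By Theorem \ref{theorem3}, $V_M$ is isomorphic to the $\Z[A^{\pm1}]$-span of the links in $S(M)$. Let $\omega=e^{\pi i/P}$. If $\Theta(g)=0$, then $f_g$ is a Laurent polynomial, by \eqref{WRT} and Lemma \ref{thetalemma}. So there is a well-defined linear map
\begin{equation*}
\ell \colon S(M) \longrightarrow \C(t), \qquad \ell(\Theta(g)) = \operatorname*{Res}_{w=\omega}f_g.
\end{equation*}
If $V_M$ were finitely generated, the values of $\ell$ on links would have a common denominator. For each positive $m \equiv 1 \pmod{2P}$ we construct a $\Z[A^{\pm1}]$-linear combination of links $\sigma_m$ such that $\ell(\sigma_m)$ has a pole at every $m$th root of unity.

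Let $c \subset F$ be a curve for which $c_1+c_2-c$ bounds a pair of pants. On the torus $c \times S^1$ take
\begin{equation*}
\sigma_m = \xi^{r-4}\big(y^m+(-1)^ry^{-m}\big) \in \cT^\iota.
\end{equation*}
This is where we use $r \geq 4$. The skein $\sigma_m$ has coefficients in $\Z[A^{\pm1}]$, since each $e_{k,l}+e_{k,l}^{-1}$ is an integer polynomial in a simple curve. Put
\begin{equation*}
g=\{w_1\}\{w_2\}, \qquad g'=\{w_3\}\cdots\{w_r\}, \qquad b=b_1+b_2, \qquad b'=1-b.
\end{equation*}
Compare \eqref{Verlinde} for $r$ and for $r-1$ boundary components. This shows that the side of $c \times S^1$ containing the empty solid tori $W_1$ and $W_2$ has TQFT vector $n \mapsto \eta^{-bn^2}(g/\xi)(\eta^{2n})$. Letting $\sigma_m$ act on this vector gives, with the same constant as in \eqref{WRT},
\begin{equation*}
\tau_A(\sigma_m) = C_\eta\langle(1+\iota)\Phi\rangle_\eta, \qquad \Phi = \frac{g'(w)}{\{x\}}\cdot\frac{t^{-bm^2}w^{bm}g(t^{-2m}w)}{\{a^{-2m}x\}}.
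\end{equation*}
The sum makes sense because $g$ and $g'$ vanish at $w=1$. We also have
\begin{equation*}
Y^{-m}\Phi = \frac{g(w)}{\{x\}}\cdot\frac{t^{-b'm^2}w^{-b'm}g'(t^{2m}w)}{\{a^{2m}x\}}.
\end{equation*}

By partial fractions, $\Phi=\Phi_0+Y^m\Phi_1$ with $\Phi_0,\Phi_1 \in \cF$. At the zeros of $\xi$, the functions $\Phi_0$ and $\Phi_1$ have the same polar parts as $\Phi$ and $Y^{-m}\Phi$. Set $f=(1+\iota)(\Phi_0+\Phi_1) \in \cF$. The sums $\langle\,\cdot\,\rangle_\eta$ are invariant under $Y$ and $\iota$, so $\tau_A(\sigma_m)=C_\eta\langle f\rangle_\eta$ for large $N$. If $\sigma_m=\Theta(g_m)$, then Lemma \ref{thetalemma} shows that $f-f_{g_m}$ is a Laurent polynomial. Hence $\ell(\sigma_m)$ is the residue of $f$ at $\omega$. As the pole is at most simple, this is a nonzero constant times $(\xi f)(\omega)$.

At $w=\omega^{\pm1}$ we have $x=-1$, and so
\begin{equation*}
\{a^{2m}\}\,\xi\,(\Phi_0+\Phi_1) = t^{-bm^2}w^{bm}g(t^{-2m}w)g'(w) - t^{-b'm^2}w^{-b'm}g(w)g'(t^{2m}w).
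\end{equation*}
When $t^m=1$ the right-hand side is $g(w)g'(w)(w^b-w^{-b'})$. Subtracting the value at $1/\omega$ from the value at $\omega$, we find that
\begin{equation*}
\{a^{2m}\}(\xi f)(\omega)\Big|_{t^m=1} = g(\omega)g'(\omega)(1-\omega^{-1})\big(\omega^b+(-1)^r\omega^{b'}\big).
\end{equation*}
Each $\{w_i\}$ is nonzero at $\omega$, since $p_i \geq 2$. Moreover $p_1 \mid b'$, so $b-b'=1-2b'$ is not divisible by $P$, and $\omega^{b-b'} \neq \pm1$. The right-hand side is therefore nonzero. Since $\{a^{2m}\}$ vanishes when $t^m=1$, the function $\ell(\sigma_m)$ has a pole at every $m$th root of unity, as required.
\end{proof}

\end{document}
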